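# Modular foliations deduced from algebraic solutions of the Painlevé VI equation: the complete list

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebraic solutions of the Painlevé VI equation that give rise to modular foliations. Up to Okamoto equivalence there are thirty-three of them. For all but one, the quotient of the isomonodromic family by its symmetries is a birational model of a modular surface. The lattices form thirteen commensurability classes, nine of which are cocompact. One of the compact surfaces is described by a pair of plane foliations of degree three.

## 1. Introduction

An irreducible lattice $\Gamma\subset\mathrm{PSL}_2(\mathbb R)^2$ preserves the two rulings of the bidisk. They descend to the two *modular foliations* of $\mathbb H^2/\Gamma$. These are the only non-abundant foliations in the classification of Brunella, McQuillan and Mendes [Br], but few of them are known by equations.

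Mendes and Pereira [MP] gave plane models for $\mathbb Q(\sqrt5)$. Sasaki and Yoshida [SY] had computed the uniformizing system of a Hilbert modular orbifold for $\mathbb Q(\sqrt2)$. Cousin [Cou] treated $\mathbb Q(\sqrt3)$ by a new method: he took one algebraic solution of Painlevé VI, divided its Riccati foliation by a group of symmetries, and chose a section. He asked what the other algebraic solutions produce.

We settle this question for modular foliations. The examples above all come from non-compact quotients, whereas most of the new ones are compact. Here is the simplest. We know of no earlier equation for a modular foliation on a compact quotient.

**Theorem 1.** *Let*
$$\omega=2y\,(xy-81x+4y-4)\,dx-x\,(xy-405x+19y+5)\,dy,$$
$$\tau=2y\,[(y-1)^2-4x(y-81)]\,dx-x\,[(11y+405)x+(y-1)(y+5)]\,dy .$$
*Then $(\mathbb P^2,\mathcal F_\omega,\mathcal F_\tau)$ is a birational model of a compact surface $\mathbb H^2/\Gamma$ with its two modular foliations. They are exchanged by the involution*
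$$(x,y)\mapsto\Big(\frac{(1-y)^3}{(81-y)^2\,x},\,y\Big).$$
*The double cover $y=s^2$ is a model of $\mathbb H^2/\mathcal O^1$. Here $\mathcal O^1$ is the norm one group of a maximal order in the quaternion algebra over $\mathbb Q(\cos\frac{\pi}{15})$ ramified exactly at the two real places where $\sqrt5<0$.*

Let $\kappa=(\kappa_1,\dots,\kappa_4)$ be the parameters of Painlevé VI, attached to the poles $(z_1,\dots,z_4)=(0,t,1,\infty)$. Call $\kappa$, and the corresponding solutions, *reduced* if $\kappa_i\ge0$ and $\sum\kappa_i<1$. An algebraic solution $q$, with curve $\mathcal C$, defines a foliation on $\mathbb P^1\times\mathcal C$:
$$\mathcal F_q:\qquad \frac{dz}{dt}=\frac{z(z-1)(t-q)}{t(t-1)(z-q)}.\tag{1}$$
Let $G\subset\mathfrak S_4$ be the group of permutations of the poles that preserve $\kappa$ and $q$. It acts birationally on $\mathbb P^1\times\mathcal C$. We number the 45 exceptional solutions as Lisovyy and Tykhyy do [LT].

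**Theorem 2.**

(a) *Take any algebraic solution, with any parameters, and the foliation $\mathcal F$ induced by its Riccati foliation on any rational section. Suppose $\mathcal F$ is the pull-back of a modular foliation by a dominant rational map. Then $\mathcal F$ is given by (1) for a reduced algebraic solution $q$ with the same projective monodromy.*

(b) *For $q$ reduced, $\mathcal F_q$ is such a pull-back if and only if, up to a permutation of the poles, $q$ is a Picard solution of order $5$, $8$ or $12$, or one of the thirty exceptional solutions*
$$1\text{–}7,\quad 9\text{–}22,\quad 26,\ 27,\ 31,\ 32,\ 34,\ 39,\quad 43\text{–}45 .$$

(c) *In all these cases but n° 22, the quotient of $\mathcal F_q$ by $G$ is birationally a modular foliation. Its dual is the quotient of $\mathcal F_{q'}$ for a second reduced solution $q'$. For n° 22 the quotient is not modular.*

(d) *Up to exchanging the factors, the lattices form exactly thirteen commensurability classes. Four are those of the Hilbert modular groups of $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt3)$, $\mathbb Q(\sqrt5)$ and $\mathbb Q(\sqrt6)$. The other nine are cocompact.*

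Cousin's example is n° 3. Conte [Con] has parametrized the reduced forms of the exceptional solutions, so (1) is an explicit equation in every case. Theorem 11 writes out the quotients for $\sqrt2$ and $\sqrt6$.

The proof relies on the classification [LT] and on published numerical data for the solutions [Bo1, Bo2, Con]. The idea of studying finite orbits through the Hodge theory of their Galois conjugates comes from Corlette–Simpson [CS], Lam–Landesman–Litt [LLL] and Bronstein–Maret [BM]. The local systems of the Picard case are those of Lam–Litt [LL].

### 1.1. Modular surfaces, modular foliations

Let $X_\Gamma=\mathbb H^2/\Gamma$, and let $Y_\Gamma$ be its Baily–Borel compactification, which adds finitely many points. Both projections of $\Gamma$ are injective with dense image. In particular $\mathbb H^2\to X_\Gamma$ is étale over the complement of a finite set.

By Margulis [Ma], every non-trivial normal subgroup of $\Gamma$ has finite index. Moreover $\Gamma$ is commensurable with the norm one group of an order in a quaternion algebra. This algebra is defined over a totally real field $k$ and is split at exactly two real places. The field $k$ is generated by the squared traces of any finite index subgroup. The algebra and the two places classify $\Gamma$ up to commensurability, and $X_\Gamma$ is compact unless the algebra is $M_2(k)$.

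By Borel [Bor], a locally liftable holomorphic map $(\Delta^*)^a\times\Delta^b\to X_\Gamma$ extends to a holomorphic map $\Delta^{a+b}\to Y_\Gamma$.

### 1.2. The Painlevé VI equation and isomonodromy

The equation is
$$\ddot q=\frac12\Big(\frac1q+\frac1{q-1}+\frac1{q-t}\Big)\dot q^2-\Big(\frac1t+\frac1{t-1}+\frac1{q-t}\Big)\dot q+\frac{q(q-1)(q-t)}{2t^2(t-1)^2}\Big(\kappa_4^2-\frac{\kappa_1^2\,t}{q^2}+\frac{\kappa_3^2(t-1)}{(q-1)^2}+\frac{(1-\kappa_2^2)\,t(t-1)}{(q-t)^2}\Big).$$
It expresses the isomonodromy of a family of second order Fuchsian equations with exponent differences $\kappa_i$ at $z_i$ and one apparent singularity $q$ [IKSY, Ch. 3]. The ratio $f(z,t)$ of two isomonodromic solutions is the *developing map*. On a general fibre its only critical point is $q$.

When $q$ is algebraic, the projectivized connection is a Riccati foliation over $\mathbb P^1\times\mathcal C$. Its poles lie on the four sections $z=z_i$ and on finitely many fibres.

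The monodromy of a fibre lifts to matrices $M_i\in\mathrm{SL}_2(\mathbb C)$ with
$$p_i:=\operatorname{tr}M_i=2\cos\pi\kappa_i,\qquad M_1M_2M_3M_4=-1 .$$
Suppose $\kappa$ is reduced. No $M_i$ is scalar, since there is a logarithm when $\kappa_i=0$. The representation is irreducible, since no sum $\sum\pm\kappa_i$ is an odd integer. It is therefore determined by the $p_i$ and the $X_{ij}=\operatorname{tr}M_iM_j$. It is not unitary, by the triangle inequality on $\mathrm{SU}(2)=S^3$. We also have:

**(U)** *A germ of reduced solution, with its parameters, is determined by its projective monodromy.*

Indeed, the monodromy determines $\kappa$ up to signs and the lattice $\Lambda=\{n\in\mathbb Z^4:\sum n_i\text{ even}\}$, and such a class contains at most one reduced vector. At most one $p_i$ vanishes, so the lifts $M_i$ are determined. Finally, the Riemann–Hilbert map is bijective over the irreducible representations with non-scalar $M_i$ [IIS]. The uniqueness of the lifts also shows that the projective monodromy has trivial centralizer.

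By [LT], a reduced solution with finitely many branches is algebraic and is of one of three kinds:

- a member of the families II, III, IV, which have $2$, $3$, $4$ branches;
- a *Picard solution*: $\kappa=0$, and $q$ is the abscissa of a torsion point of $w^2=z(z-1)(z-t)$, whose order we call the order of the solution;
- one of the 45 *exceptional solutions*.

The closure of the reduced simplex is an alcove of Okamoto's affine Weyl group $W_a(D_4)$. So the reduced representative of an equivalence class is unique up to $\mathfrak S_4$.

Let $d$ be the degree of $t:\mathcal C\to\mathbb P^1$ and $g$ the genus of $\mathcal C$. A *cusp* is a point over $0$, $1$ or $\infty$, and its *width* $e$ is its ramification index. We work on the model
$$S=\overline{\mathcal M}_{0,5}\times_{\overline{\mathcal M}_{0,4}}\mathcal C$$
of $\mathbb P^1\times\mathcal C$, on which $G$ acts biregularly. It has four disjoint sections $D_i$ with $D_i^2=-d$.

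The fibre over a cusp *of type $ij|kl$* has two components $P_{ij}$ and $P_{kl}$, where $P_{ij}$ meets $D_i$ and $D_j$. They cross at a point of type $A_{e-1}$. Let $U\subset S$ be the complement of the $D_i$ and of these fibres.

Call $P_{ij}$ *degenerate* if the monodromy of the corresponding pair of pants is reducible. At most one component of a fibre is degenerate, since $\cos\pi(\kappa_i\pm\kappa_j)\neq-\cos\pi(\kappa_k\pm\kappa_l)$.

### 1.3. Strategy

A map to a modular surface requires the monodromy to have exactly two non-unitary Galois conjugates. They provide two solutions $q,q'$ and a map $(f,f')$ to the bidisk. We count the ramification of this map along the sections $D_i$ and compare it with the ramification forced by $G$. When the two agree, $S/G$ is birationally a modular surface.

## 2. Construction and study of the foliations

### 2.1. Monodromy and maps to the bidisk

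The first lemma is a four-point version of results in [DT] and [LLL, §2].

**Lemma 3.** *Let $f$ be a multivalued holomorphic map to $\mathbb H$, defined on $U$ minus finitely many fibres, with monodromy in $\mathrm{PSL}_2(\mathbb R)$. Suppose the monodromy of a fibre is irreducible and is non-trivial around each $D_i$. Then $f$ extends to $U$. It is the developing map of a reduced solution $q$, and its level sets are the leaves of $\mathcal F_q$.*

*Proof.* Let $\zeta$ be a local equation of $D_i$. By the Schwarz lemma, the monodromy around $D_i$ is not hyperbolic. If it is elliptic, then in the disk model $f=\zeta^{\kappa_i}h$, with $\kappa_i>0$ and $h$ holomorphic and not divisible by $\zeta$. If it is parabolic, we normalize $f$ so that $e^{2\pi if}=\zeta h$ with $h$ a unit, and put $\kappa_i=0$.

By irreducibility, $f$ is non-constant on each fibre. Let $\nu$ be the number of its critical points on a general fibre. Gauss–Bonnet gives $2-\sum\kappa_i-\nu>0$.

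Put $B=-f_t/f_z$. On a general fibre $B\partial_z$ is a rational vector field whose poles are bounded by the critical divisor. By the local forms, it vanishes at $0,1,\infty$, and $B=1$ at $z=t$. Hence $\nu\ne0$. So $\nu=1$ and $\kappa$ is reduced. If $q$ is the critical point, these conditions force $B$ to be the right side of (1), and $q$ solves Painlevé VI by isomonodromy.

A meridian of a removed fibre centralizes the monodromy of the fibres, so it acts trivially. Thus $f$ extends by Riemann's theorem. ∎

Let $k$ be the field generated by the squared traces of the monodromy of a fibre. Let $n$ be the number of embeddings of $k$ for which the conjugate representation is not unitary. Write $\|v\|$ for the $\ell^1$-distance from $v\in\mathbb R^4$ to $\Lambda$.

**Lemma 4.** *Let $q$ be a reduced Picard or exceptional solution. All traces are real cyclotomic integers. The conjugate representation under $\zeta\mapsto\zeta^j$ ($j$ odd) is non-unitary if and only if $\|j\kappa\|<1$. In that case it is the projective monodromy of a reduced solution on $\mathcal C$ whose developing map has values in $\mathbb H$. The parameters of this solution are congruent to $j\kappa$ modulo signs and $\Lambda$.*

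*Proof.* The group $\pi_1(\mathcal C\setminus\text{cusps})$ is free and preserves the conjugacy class of $(M_i)$. So the representation extends to $\pi_1(U)\to\mathrm{SL}_2(\mathbb C)$.

Consider a cusp of type $12|34$. The meridian of a non-degenerate component is scalar, and the two meridians differ by $(M_1M_2)^{\pm e}$. If neither component is degenerate, then $(M_1M_2)^e=\pm1$. Otherwise the eigenvalues of $M_1M_2$ are roots of unity because $\kappa$ is rational. This proves the claim on traces, and shows that the monodromy at infinity is quasi-unipotent.

For given $\kappa$, only finitely many solutions have at most $d$ branches. So the representation of $\pi_1(U)$ is isolated among those with the same local conjugacy classes, and so are its Galois conjugates. By [CS, Theorem 8.1], such a rigid rank two local system underlies a polarized complex variation of Hodge structure. Each conjugate is therefore unitary or has an equivariant holomorphic map to $\mathbb H$.

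In the second case Lemma 3 applies and gives $\|j\kappa\|<1$. Conversely, if $\|j\kappa\|<1$, an even change of signs makes the exponents of the conjugate reduced, so it is not unitary. ∎

**Proposition 5.**

(i) *Theorem 2(a) holds. In that situation $n=2$, and the map to $X_\Gamma$ is given by the developing maps $(f,f')$ of the two solutions $q\ne q'$ attached to the non-unitary conjugates.*

(ii) *Conversely, let $q$ be as in Lemma 4, with $n=2$ and $q'\neq q$. Then $(f,f')$ induces a dominant $G$-invariant map to some $X_\Gamma$, and $q'$ has the same symmetry group $G$.*

*In both cases the map extends to a morphism $\phi:S\to Y_\Gamma$.*

*Proof.* (i) Let $(f,f')$ lift the rational map, with $f$ constant on the leaves. Let $F$ be the multivalued first integral given by the Riccati foliation. The Schwarzian $\{F,f\}\,df^2$ is single-valued and holomorphic on a Zariski open set. We may take this set to be finite étale, of degree $\delta$ say, over a Zariski open set $V\subset X_\Gamma$.

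The norm of the Schwarzian lifts to the preimage $\tilde V\subset\mathbb H^2$ as $h\,dw_1^{2\delta}$, with $h$ locally independent of $w_2$. The $\Gamma$-orbit of each disk $\{w_1\}\times\mathbb H$ is dense, so the disk meets $\tilde V$, necessarily in a connected set. Thus $h\,dw_1^{2\delta}$ is a holomorphic differential on $\mathbb H$ invariant under a dense group, and it vanishes. So we may take $F=f$.

The first projection of $\Gamma$ is injective. Hence $(f,f')$ has no monodromy around curves that are not poles of the Riccati foliation, and it extends across them.

The total monodromy group has finite index in $\Gamma$, and the group of a fibre is normal in it. The latter is non-trivial, since otherwise $f$ and $f'$ would be constant on fibres. So it has finite index in $\Gamma$. By §1.1, $n=2$, and its two projections are the two non-unitary conjugates.

Suppose the monodromy around some $D_i$, say $z=t$, were trivial. The argument of Lemma 3 on $\mathbb P^1\setminus\{0,1,\infty\}$ would give $\nu=0$ and $B=0$, for both $f$ and $f'$. This contradicts dominance. So Lemma 3 applies to $f$ and $f'$, and $q\ne q'$ by dominance.

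(ii) The squares in the group of a fibre generate an order $\mathcal O$ in a quaternion algebra $A$ over $k$ [MR, Ch. 3]. This algebra is split at exactly $n=2$ real places. By Skolem–Noether, the normalizer of the group of a fibre lies in the normalizer $N(\mathcal O)\subset A^*/k^*$. Let $\Gamma$ be the subgroup of $N(\mathcal O)$ preserving $\mathbb H^2$. It is an irreducible lattice containing the monodromy of $(f,f')$. The resulting map has rank two because $\mathcal F_q\ne\mathcal F_{q'}$.

For $\gamma\in G$ we have $f\circ\gamma=h\circ f$ with $h\in N(\mathcal O)$. The monodromy of $f'\circ\gamma$ is then that of $f'$, conjugated by the Galois conjugate $h'$ of $h$. By (U), $\gamma$ preserves $q'$ and $f'\circ\gamma=h'\circ f'$. So the map is $G$-invariant. The roles of $q$ and $q'$ are symmetric.

The last assertion is Borel's theorem, applied at each node on its smooth local cover. ∎

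### 2.2. The singular fibres

Let $q$ be a reduced algebraic solution whose developing map has values in $\mathbb H$. Let $m_{ij}$ be the number of degenerate components $P_{ij}$, and put $m_i=\sum_{j\ne i}m_{ij}$. Let $N_i$ be the intersection number of the section $z=q$ with $D_i$ over the complement of the cusps.

Angles are measured in full turns. We state the local facts over $t=0$; the other cases follow by symmetry. The exponent in (ii) is the one in Jimbo's asymptotic formula [J].

**Lemma 6.** *Let $c$ be a cusp of width $e$ over $t=0$.*

(i) *The map $f$ extends across a non-degenerate component $P_{ij}$. There it is the Schwarz triangle map with angles $\kappa_i$, $\kappa_j$ and some $\sigma<1$ at the node. In particular $X_{ij}=-2\cos\pi\sigma$.*

(ii) *If neither component is degenerate, the angles of $P_{34}$ and $P_{12}$ at the node are $a/e$ and $b/e$. Here $a,b$ are coprime positive integers with $a+b=e$, and $\operatorname{ord}_cq=b$.*

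(iii) *If $P_{12}$ is degenerate, then $e=1$, $\operatorname{ord}_cq=1$, and the meridian of $P_{12}$ acts non-trivially. Moreover $\kappa_1,\kappa_2$ are both zero or both non-zero.*

(iv) *We have*
$$N_i=d\,\kappa_i-\sum_{j\neq i}m_{ij}(\kappa_i+\kappa_j).\tag{2}$$

*Proof.* (i) The meridian acts trivially, so $f$ extends. The restriction is non-constant by irreducibility. By Gauss–Bonnet, the sum of its three angles and its number of critical points is less than $1$.

(ii) Write $t=s^e$, $z=u^e$, $s=uv$. Both meridians are trivial, so $f$ is holomorphic in $(u,v)$. In the disk model, normalize $f(0,0)=0$.

By (i), $f(u,0)$ and $f(0,v)$ have orders $a,b\in(0,e)$. For $\xi^e=1$ we have $f(\xi u,\xi^{-1}v)=\xi^af(u,v)$. Hence $a+b=e$ and $f=u^ah_1+v^bh_2$, with $h_1,h_2$ units. The critical point equation $(u\partial_u-v\partial_v)f=0$ gives $q=s^b\cdot\text{unit}$.

The Dehn twist conjugates the group of $P_{12}$ by a rotation of angle $\pm a/e$. By (U), $e$ is the least power of the twist that fixes the representation. So $\gcd(a,e)=1$.

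(iii) The elements $M_1,M_2$ are real, non-hyperbolic, and have a common fixed point. So they commute and are both elliptic or both parabolic. The Dehn twist acts trivially, so $e=1$. The meridian of $P_{12}$ is $(M_1M_2)^{\pm1}$, which is non-trivial because $P_{34}$ is non-degenerate.

Near $z=t=0$, Hartogs' theorem gives
$$f=z^{\kappa_1}(z-t)^{\kappa_2}h\qquad\text{or}\qquad 2\pi i f=\mu_1\log z+\mu_2\log(z-t)+h,$$
with $h$ holomorphic and $\mu_i>0$. In the first case $h(0,0)\ne0$, because the angle of $P_{34}$ at the node is less than $1$. Hence $q/t$ tends to $\kappa_1/(\kappa_1+\kappa_2)$ or to $\mu_1/(\mu_1+\mu_2)$.

(iv) If $\kappa_i=0$, both sides vanish, by the parabolic local form and (iii). Otherwise write $f=\zeta^{\kappa_i}(c_0+c_1\zeta+\cdots)$ along $D_i$. The forms $\kappa_i^{-1}d\log c_0$ define a logarithmic connection on the normal bundle of $D_i$. By the residue theorem, the orders of $c_0$ add up to $d\kappa_i$.

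Away from the cusps, the section $q$ has equation $\kappa_ic_0+(\kappa_i+1)c_1\zeta+\dots=0$. So these points contribute $N_i$. A non-degenerate component contributes $0$, by (i). A degenerate $P_{ij}$ contributes $\kappa_i+\kappa_j$, by the formula in (iii) with $\zeta=z/t$. ∎

The cusps with a degenerate component are thus exactly those of width $1$.

In the situation of Proposition 5, $q$ and $q'$ have the same degenerate components, since reducibility is Galois invariant. The morphism $\phi$ contracts these components and the $D_i$, since their meridians act non-trivially. It contracts no other vertical curve.

### 2.3. Tangencies of the two foliations

We stay in the situation of Proposition 5. For a non-contracted irreducible vertical curve $P$, let $r(P)\ge0$ be the order of $df\wedge df'$ along $P$. Then $\phi$ has ramification index $r(P)+1$ along $P$. For a degenerate component, define $r$ to be its value on the other component of the same fibre.

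**Lemma 7.** *The form $df\wedge df'$ vanishes on no horizontal curve of $U$, and*
$$\sum_{P\cap D_i\neq\emptyset}r(P)=R_i,\qquad\text{where}\quad R_i:=2g-2+N_i+N_i'+m_i.\tag{3}$$
*At a cusp as in Lemma 6(ii), we have $r(P_{34})\ge\min(b,b')-1$ and $r(P_{12})\geq\min(a,a')-1$.*

*Proof.* By (1),
$$df\wedge df'=\pm f_zf'_z\,\frac{z(z-1)(z-t)}{(z-q)(z-q')}\;dz\wedge\eta,\qquad \eta=\frac{(q-q')\,dt}{t(t-1)} .$$
The zeros of $f_z$ and $f_z'$ cancel the denominator, which gives the first claim.

By symmetry take $i=4$. The form $\eta$ is the linear part along $D_4$ of the difference of the two equations (1). So it does not depend on the numbering of the other three poles, and we need only consider cusps over $t=0$. We compute its order at each point of $\mathcal C$.

- Away from the cusps, the order is $r(\text{fibre})$ minus the pole orders of $q$ and $q'$.
- If $P_{34}$ is non-degenerate, then $q$ and $q'$ vanish at the cusp, and $\operatorname{ord}\eta=\operatorname{ord}(q-q')-1=r(P_{34})$. This also gives the stated inequalities.
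- If $P_{34}$ is degenerate, use the coordinate $t/z$. By Lemma 6(iii), $q$ and $q'$ are units at the cusp. Then $r(P_{12})=\operatorname{ord}(t/q-t/q')-1=\operatorname{ord}(q-q')$, so $\operatorname{ord}\eta=r(P_{34})-1$.

Since $\deg\eta=2g-2$, we get (3). ∎

### 2.4. Quotient

A *mirror* is a non-contracted vertical curve fixed pointwise by a transposition in $G$. Since $\phi$ is $G$-invariant, a mirror has $r\ge1$. Call a cusp *odd* if its width is odd and at least $3$.

**Lemma 8.** *Consider an odd cusp of type $12|34$, and suppose $\kappa_1=\kappa_2$ and $\kappa_1'=\kappa_2'$. If $b$ or $b'$ is even, then $P_{34}$ is a mirror. This holds in particular if $r(P_{12})=0$.*

*Proof.* Say $b$ is even. The triangle map on $P_{12}$ is equivariant under the involution of $P_{12}$ that exchanges $z_1,z_2$ and fixes the node. Following a half turn around the node, this involution acts on $f$ as a rotation $T$ of angle $b/2e$.

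The half twist exchanging $z_1$ and $z_2$ therefore conjugates the group of $P_{12}$ by $T^{\pm1}$, and leaves that of $P_{34}$ unchanged. As $T^e=1$, its $e$-th power fixes the representation. As $e$ is odd, this power induces the transposition $(12)$.

By (U), $(12)$ belongs to $G$ and fixes the cusp. It acts by $(z,t)\mapsto\big(\frac{z-t}{1-t},\frac t{t-1}\big)$, which is the identity on $P_{34}$.

If $r(P_{12})=0$, then $a$ or $a'$ equals $1$ by Lemma 7. So $b$ or $b'$ equals $e-1$, which is even. ∎

**Proposition 9.** *In the situation of Proposition 5(ii), let $H\subset G$ be a subgroup. The quotient of $\mathcal F_q$ by $H$ is birationally modular if and only if, for every non-contracted vertical curve $P$, the pointwise stabilizer of $P$ in $H$ has order $r(P)+1$. The dual foliation is then the quotient of $\mathcal F_{q'}$.*

*Proof.* Let $S/H\to W\to Y_\Gamma$ be the Stein factorization. The condition says that the finite map $W\to Y_\Gamma$ is unramified in codimension one. By purity of the branch locus, it is then étale outside a finite set. The complement of a discrete set in $\mathbb H^2$ is simply connected. Hence $W=Y_{\Gamma'}$ for a subgroup $\Gamma'$ of finite index.

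Conversely, suppose the quotient is birationally modular. By Proposition 5(i), the birational map is a morphism given by the same pair $(f,f')$. Comparing ramification indices along $P$ gives the condition. ∎

### 2.5. Inspection of the list

We now prove parts (b) and (c) of Theorem 2.

**The families II, III, IV.** Their Belyi maps are $s^2$, $s^3/(3s-2)$ and $s^3(2-s)/(2s-1)$ [Con]. Each has $d-1$ cusps of width $1$ of pairwise different types.

If $\phi$ existed, it would contract the $D_i$ and, over each of these cusps, a $(-1)$-curve joining two of them. By the Hodge index theorem, these curves would span a negative definite lattice. Blow down these $d-1$ curves. After renumbering, the following divisor has square $0$:

- $D_1+D_2$ if $d=2$;
- $2D_1+D_2+D_3$ if $d=3$;
- $D_1+D_2+D_3$ or $D_1+D_2+D_3+3D_4$ if $d=4$, according as the three joined pairs form a triangle or a star.

So these families are excluded.

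**The field $k$.** In the remaining cases no $p_i$ vanishes. A Galois automorphism fixes $k$ exactly when it acts on the traces as an even change of signs of the $M_i$. Hence, for any branch, $k$ is generated by the $p_i^2$, by $p_1p_2p_3p_4$ and by the $p_ip_jX_{ij}$. By Lemma 6, $k$ therefore contains
$$p_i^2,\qquad p_1p_2p_3p_4,\qquad p_ip_j\cos(\pi/e)\quad(e\ge2\text{ a width of type }ij|kl).\tag{4}$$
These numbers generate $k$ when there are fewer than $d$ cusps of width $1$, since some branch then avoids them all. We find $n$ by testing $\|j\kappa\|<1$ for one $j$ per embedding of $k$. If some $\kappa_i=0$, then $M_i$ is unipotent and $n=[k:\mathbb Q]$. Put $K_\ell=\mathbb Q(\cos\frac\pi\ell)$.

**Picard solutions.** For order $\ell$, the branches form an orbit of the congruence group $\Gamma(2)$ on the vectors of order $\ell$ in $(\mathbb Z/\ell)^2$, taken up to sign. The widths are the cycle lengths of $(\alpha,\beta)\mapsto(\alpha,\beta+2\alpha)$ and of its conjugates. This gives $k=\mathbb Q(\cos\frac{2\pi}\ell)$.

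So $n=2$ exactly for $\ell=5,8,10,12$. Translation by a point of order $2$ permutes the poles and reduces $\ell=10$ to $\ell=5$. Here $\kappa'=\kappa=0$, so $q'\ne q$, and $\sum R_i=8g-8+\sum m_i$. In the tables, exponents denote multiplicities.

| $\ell$ | $d,g$ | widths over the three points | $\sum R_i$ |
|---|---|---|---|
| 5 | 12, 1 | $1^25^2;\ 1^25^2;\ 1^25^2$ | 12 |
| 8 | 8, 0 | $1^42^2;\ 4^2;\ 4^2$ | 0 |
| 12 | 16, 1 | $1^43^4;\ 2^26^2;\ 2^26^2$ | 8 |

**Exceptional solutions with $n\neq2$.** The values of $\kappa,d,g$ are tabulated in [Con]. The widths are the ramification indices of the maps $t$ given there; see also the tables of [Bo1, Bo2]. Solutions listed together share the same map $t$ and have Galois conjugate parameters.

- For n° 8, 30, 33, the parameters are $(1,1,1,2)/7$, $(1,1,1,1)/8$, $(3,3,3,7)/21$, and $k$ is $K_7$, $\mathbb Q(\sqrt2)$, $K_7$. Only the identity embedding passes the test, so $n=1$.
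- For n° 23–24, take $\kappa=(1,5,5,11)/60$ and $j=1,11,13$. For n° 25, take $(1,7,11,17)/60$ and $j=1,7,11$. For n° 28–29, take $(0,0,1,4)/15$ and $j=1,7,11$. For n° 37–38, take $(1,9,9,19)/60$ and $j=1,7,19$. Each time we get three distinct reduced vectors, so $n\ge3$.
- For n° 35–36 and 42, the parameters are $(0,0,1,1)/10$ and $(0,0,1,1)/6$. By (4), $k$ contains $K_{10}$ and $\mathbb Q(\sqrt3,\sqrt5)$ respectively, so $n\geq4$.
- For n° 40–41, $\kappa=(1,1,4,4)/30$ and $k\supset K_{30}$. The values $j=1,7,29$ give $n\ge3$.

**Exceptional solutions with $n=2$.** For the other thirty, exactly one non-identity embedding passes the test. It suffices to try:

- $j=3,7,9$ for $K_{10}$;
- $j=5,7,11$ for $K_{12}$;
- $j=7,11,13$ for $K_{15}$;
- $j=7,13,19$ for $\mathbb Q(\sqrt3,\sqrt5)$;
- $j=5,11,13,17,19$ for $K_{21}$.

The table records the successful $j$ when $[k:\mathbb Q]>2$. We omit $\kappa'$ and $N'$ when they equal $\kappa$ and $N$. Widths are given for the types $12|34$, $13|24$, $14|23$, the last entry being repeated as needed.

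Each cusp of width $1$ has one degenerate component. Which one is forced by Lemma 6(iii), by the requirement that (2) give non-negative integers and, for n° 9, by $R_1\geq0$. The last two columns follow from (2) and (3).

| n° | $d,g$ | $\kappa;\ \kappa'$ | widths | $k;\ j$ | degenerate $P_{ij}$ | $N;\ N'$ | $R$ |
|---|---|---|---|---|---|---|---|
| 1 | 5, 0 | $\frac{(1,4,3,3)}{15};\frac{(4,1,3,3)}{15}$ | $1\,2^2;\ 2\,3$ | $K_{15};11$ | 12 | 0111; 1011 | 0,0,0,0 |
| 2 | 5, 0 | $\frac{(0,0,1,2)}5;\frac{(0,0,2,1)}5$ | $1^23;\ 2\,3$ | $\mathbb Q(\sqrt5)$ | 12, 12 | 0012; 0021 | 0,0,1,1 |
| 3 | 6, 0 | $\frac{(0,0,1,1)}6$ | $1^22^2;\ 3^2$ | $\mathbb Q(\sqrt3)$ | 12, 12 | 0011 | 0,0,0,0 |
| 4 | 6, 0 | $\frac{(1,5,1,5)}{24};\frac{(5,1,5,1)}{24}$ | $1^22^2;\ 2\,4;\ 3^2$ | $K_{12};5$ | 12, 34 | 0101; 1010 | 0,0,0,0 |
| 5 | 6, 0 | $\frac{(0,0,1,5)}{12};\frac{(0,0,5,1)}{12}$ | $1^33;\ 2\,4$ | $\mathbb Q(\sqrt3)$ | 12, 12, 34 | 0002; 0020 | 0,0,1,1 |
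| 6, 7 | 6, 0 | $\frac{(7,7,1,5)}{30};\frac{(1,1,13,5)}{30}$ | $1\,5;\ 1\,2\,3$ | $K_{15};13$ | 14, 24, 34 | 1100; 0020 | 0,0,1,1 |
| 9 | 8, 0 | $\frac{(0,0,1,1)}4$ | $1^23^2;\ 2\,3^2$ | $\mathbb Q(\sqrt2)$ | 12, 12 | 0022 | 0,0,2,2 |
| 10 | 8, 0 | $\frac{(3,3,1,7)}{24};\frac{(3,3,7,1)}{24}$ | $1\,2^23;\ 2^24$ | $K_{12};7$ | 34 | 1102; 1120 | 0,0,1,1 |
| 11, 12 | 8, 0 | $\frac{(1,1,5,7)}{20};\frac{(3,3,5,1)}{20}$ | $3\,5;\ 1\,2^23$ | $K_{10};3$ | 14, 24 | 0022; 1120 | 0,0,2,2 |
| 15 | 10, 0 | $\frac{(1,1,2,2)}{10}$ | $2^23^2$ | $K_{10};9$ | none | 1122 | 0,0,2,2 |
| 21 | 12, 0 | $\frac{(0,0,1,1)}6$ | $1^22^23^2;\ 2^24^2$ | $\mathbb Q(\sqrt6)$ | 12, 12 | 0022 | 0,0,2,2 |
| 13, 14 | 9, 1 | $\frac{(2,2,2,1)}{15};\frac{(1,1,1,8)}{15}$ | $1\,3\,5$ | $K_{15};7$ | 14, 24, 34 | 1110; 0003 | 2,2,2,6 |
| 16, 17 | 10, 0 | $\frac{(0,0,0,1)}5;\frac{(0,0,0,3)}5$ | $1^23\,5$ | $\mathbb Q(\sqrt5)$ | 12, 13, 23, twice each | 0002; 0006 | 2,2,2,6 |
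| 18, 19 | 10, 0 | $\frac{(7,7,7,3)}{30};\frac{(1,1,1,9)}{30}$ | $1\,2^25$ | $K_{15};13$ | 14, 24, 34 | 2220; 0002 | 1,1,1,3 |
| 26, 27 | 15, 1 | $\frac{(2,2,2,3)}{15};\frac{(1,1,1,6)}{15}$ | $2^23^25$ | $K_{15};7$ | none | 2223; 1116 | 3,3,3,9 |
| 31 | 18, 1 | $\frac{(0,0,0,1)}3$ | $1^23^25^2$ | $\mathbb Q(\sqrt5)$ | 12, 13, 23, twice each | 0006 | 4,4,4,12 |
| 32, 34 | 18, 1 | $\frac{(5,5,5,1)}{42};\frac{(1,1,1,17)}{42}$ | $1\,2^23^27$ | $K_{21};17$ | 14, 24, 34 | 2220; 0006 | 3,3,3,9 |
| 39 | 24, 1 | $\frac{(1,1,1,3)}{12}$ | $2^43^25^2$ | $\mathbb Q(\sqrt3,\sqrt5);13$ | none | 2226 | 4,4,4,12 |
| 20 | 12, 1 | $\frac{(1,1,1,1)}{12}$ | $3^4;\ 2^24^2$ | $K_{12};11$ | none | 1111 | 2,2,2,2 |
| 43, 44 | 40, 3 | $\frac{(3,3,3,3)}{20};\frac{(1,1,1,1)}{20}$ | $2^43^45^4$ | $K_{10};7$ | none | 6666; 2222 | 12,12,12,12 |
| 45 | 72, 7 | $\frac{(1,1,1,1)}{12}$ | $2^43^85^8$ | $\mathbb Q(\sqrt3,\sqrt5);13$ | none | 6666 | 24,24,24,24 |
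| 22 | 12, 1 | $\frac{(3,3,1,11)}{30};\frac{(3,3,11,1)}{30}$ | $1^22^23^2;\ 2\,5^2$ | $K_{15};11$ | 12, 34 | 1104; 1140 | 3,3,5,5 |

In every row $q\ne q'$. If $\kappa=\kappa'$, this is because the monodromies differ. Otherwise it is because $N\ne N'$. Proposition 5 now proves Theorem 2(b).

**Proof of Theorem 2(c).** We show that $r=1$ on the mirrors and $r=0$ on all other non-contracted vertical curves. Proposition 9 then applies, since the order of a pointwise stabilizer divides $r+1$.

*First case: n° 1–7, 9–12, 15, 21.* Here $R_1=R_2=0$, so $r$ vanishes except possibly on components $P_{34}$. If $R_3=0$, we are done. Otherwise $\kappa_1=\kappa_2$ and $\kappa'_1=\kappa'_2$. By Lemma 8, every odd cusp of type $12|34$ gives a mirror $P_{34}$. There are exactly $R_3$ such cusps, so these mirrors exhaust the sum (3).

*Second case: n° 13, 14, 16–19, 26, 27, 31, 32, 34, 39.* The first three exponents are equal, and $R_1+R_2+R_3-R_4=0$. By (3), this difference is twice the sum of $r$ over the smooth fibres and the components $P_{ij}$ with $i,j\le3$. So $r$ vanishes on all of these. By Lemma 8, every odd cusp gives a mirror $P_{i4}$. There are exactly $R_4$ odd cusps, so these mirrors exhaust (3).

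*Third case: n° 20, 43–45 and the three Picard solutions.* All four exponents are equal. At an odd cusp one of $a,b$ is even, so one component is a mirror. It contributes at least $2$ to $\sum R_i$. In each case $\sum R_i$ is exactly twice the number of odd cusps, so there is no further ramification.

*The solution n° 22.* Here $G\subset\{1,(12)\}$. The transposition $(12)$ sends $D_1$ to the disjoint curve $D_2$, so it fixes pointwise no curve meeting $D_1$. If the quotient were modular, Proposition 9 would give $r\le1$ everywhere, and $r=0$ on the non-contracted curves meeting $D_1$. Only one degenerate component meets $D_1$, so $R_1\le1$. But $R_1=3$. ∎

## 3. Refinements

### 3.1. The commensurability classes

We prove Theorem 2(d). When $k$ is quadratic, some $\kappa_i$ vanishes. Then $\Gamma$ contains unipotent elements, so $A=M_2(k)$. This gives the four Hilbert classes.

In the other rows $k$ has degree $4$ or $6$, so $A$ is ramified at some real place and $\Gamma$ is cocompact. We show that $A$ is unramified at every finite place.

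In each of these rows, all the products $p_ip_j$ lie in $k$, and one of the $p_i$, say $p$, is a unit. Since $p_iM_i=M_i^2+1$, the $pM_i$ are integral elements of $A$. For a non-degenerate $P_{ij}$, the elements $pM_i$ and $pM_j$ generate an order of reduced discriminant
$$\Delta=p_i^2+p_j^2+X_{ij}^2-p_ip_jX_{ij}-4 .$$
We choose the component as follows.

- For n° 10, 15, 18, 22, 26, 32, take a cusp of width $2$ and type $12|34$. Then $\Delta=4\cos2\pi\kappa_1$.
- For n° 1, 4, 6, 11, take a cusp of width $2$ and type $13|24$. Then $\Delta=4\cos\pi(\kappa_1+\kappa_3)\cos\pi(\kappa_1-\kappa_3)$.
- For n° 13, 20, 39, 43, 45, take a cusp of width $3$. As in the proof of (c), one component has two equal exponents and angle $2/3$ for $q$ or $q'$. Then $X_{ij}=1$ and $\Delta=2\cos2\pi\kappa_1-1$.

In each case $\Delta$ divides a power of $2$, except for n° 11, where it divides $5$. Each of the five fields has a single prime above $2$, and $K_{10}$ has a single prime above $5$. So at most one finite prime ramifies in $A$. The number of ramified real places is $[k:\mathbb Q]-2$, which is even. Hence no finite prime ramifies.

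Up to exchanging the factors, the class is therefore determined by $k$ and the pair $\{j,j^{-1}\}\subset\mathrm{Gal}(k/\mathbb Q)$. The table contains two such pairs for $K_{15}$, two for $K_{10}$, three for $K_{12}$, one for $\mathbb Q(\sqrt3,\sqrt5)$ and one for $K_{21}$. This makes nine classes. ∎

### 3.2. The dual foliation and the involution

**Lemma 10.** *For n° 1, 9 and 21, the fibrewise Möbius involution that exchanges $z_1$ with $z_2$ and $z_3$ with $z_4$ sends $\mathcal F_q$ to $\mathcal F_{q'}$.*

*Proof.* This involution preserves the isotopy class of every non-peripheral simple closed curve. Since $M_1M_2M_3M_4=-1$, it acts on traces by
$$(p_1,p_2,p_3,p_4;X_{12},X_{13},X_{23})\mapsto(p_2,p_1,p_4,p_3;X_{12},-X_{13},-X_{23}).$$
We compare this with the Galois action.

For n° 1 and 9, the $X_{ij}$ are rational. The Galois action is $(p_1,p_2)\mapsto(-p_2,-p_1)$ for n° 1, and $(p_3,p_4)\mapsto(-p_3,-p_4)$ for n° 9. For n° 21, the automorphism that fixes $\sqrt3$ and negates $\sqrt2$ changes only the signs of $X_{13}$ and $X_{23}$.

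In each case the two actions agree up to an even change of signs of the $M_i$. We conclude by (U). ∎

### 3.3. The compact surface of Theorem 1

We use Conte's parametrization of n° 1, with his parameter replaced by $9/(2s)$:
$$t=\frac{(1+s)^3(9-s)^2}{2s(s^2+15)^2},\qquad q=\frac{(1+s)(3-s)(9-s)}{2s(s^2+15)} .$$
Here the exponents $\frac1{15},\frac4{15},\frac15,\frac15$ sit at $z=\infty,t,0,1$. In the coordinate $x=2s(s^2+15)^2(t-z)/(81-s^2)^2$, the four poles and $q$ become
$$\infty,\qquad0,\qquad x_\pm=\frac{(1\pm s)^3}{(9\pm s)^2},\qquad x_q=-4\,\frac{1-s^2}{81-s^2}.$$
So $G$ is generated by $(x,s)\mapsto(x,-s)$, and $S/G$ has coordinates $x$ and $y=s^2$.

The equation $\omega=0$ leaves $x=0$ and $x=\infty$ invariant, and its slope $dx/dy$ has a simple pole at $x_q$. Along $x=x_+$ we have
$$xy-81x+4y-4=\frac{(1+s)(s-3)(s^2+15)}{9+s},\qquad xy-405x+19y+5=\frac{s(s+25)(s-3)(s^2+15)}{(9+s)^2},$$
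and $\dfrac{dx}x=\dfrac{(s+25)\,ds}{(1+s)(9+s)}$. Hence $x_+$ is invariant, and so is $x_-$.

As in Lemma 3, these properties characterize $\mathcal F_q$. The involution of Lemma 10 is $x\mapsto x_+x_-/x$. This is the involution of Theorem 1, and substituting it in $\omega$ gives a multiple of $\tau$. With Theorem 2(c) and §3.1, this proves all of Theorem 1 except the identification of the lattice of the double cover.

All traces of the group of a fibre lie in the ring of integers of $k=K_{15}$. So this group lies in $\mathcal O^1$ for some maximal order $\mathcal O$. Since $\mathcal C=\mathbb P^1$, the group $\pi_1(U)$ is generated by that of a fibre and by meridians of non-degenerate components, which act trivially. By Proposition 9 with $H=1$, the surface $S$ maps birationally to $X_{\Gamma'}$ for some $\Gamma'\subset\mathcal O^1/\pm1$ of finite index.

We compute the orbifold Euler characteristic of $X_{\Gamma'}$. The contributions are:

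- $(-2)(-5)=10$ from $U$;
- $-1$ from each of the thirteen non-degenerate components;
- $\frac12$ from each of four $A_1$ points, and $\frac13$ from each of two $A_2$ points;
- $\frac15$ from each of the contracted $(-5)$-curves $D_3$ and $D_4$;
- $\frac1{15}$ from the contracted chain $D_1,P_{12},D_2$, of self-intersections $-5,-1,-5$.

The total is $\frac2{15}$. By Shimizu's formula [Sh], the Euler characteristic of $\mathcal O^1/\pm1$ is $2^{3-[k:\mathbb Q]}\zeta_k(-1)$ when no finite prime ramifies. Let $\chi$ be an even quartic character of conductor $15$. Then
$$\zeta_k(-1)=\zeta_{\mathbb Q(\sqrt5)}(-1)\,|L(-1,\chi)|^2=\tfrac1{30}\,|2+2i|^2=\tfrac4{15}.$$
The two Euler characteristics agree, so $\Gamma'=\mathcal O^1/\pm1$. ∎

### 3.4. The modular surfaces associated with $\sqrt2$ and $\sqrt6$

**Theorem 11.** *The equations*
$$\frac{dx}{dy}=\frac x{2y}-\frac{(x^2-y)\,\big((y-12)x-11y+96\big)}{4y(y-8)(y-9)},$$
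$$\frac{dx}{dy}=\frac x{2y}+\frac{(x^2-y)\,\big(6(1-2y)x+16y^2-10y-9\big)}{2y(1-y)(1+2y)(3-2y)}$$
*are birational models of modular foliations. Their lattices are commensurable with $\mathrm{PSL}_2(\mathbb Z[\sqrt2])$ and $\mathrm{PSL}_2(\mathbb Z[\sqrt6])$ respectively. The dual foliations are their images under $x\mapsto\frac{cx-y}{x-c}$, with $c=3$ and $c=\frac{1+y}2$ respectively.*

*Proof.* In [Con], the zero exponents of n° 9 and 21 sit at $0$ and $\infty$, and the solutions are
$$t=-\frac{16(s-1)^3(s-3)^3}{s^3(s-2)^2(s-4)^3},\qquad q=\frac{4(s-1)(s-3)^2}{s^2(s-2)(s-4)};$$
$$t=\frac{(6s^2-8s+3)^2(2s-3)^4}{16s^4(2s^2-8s+9)^2(s-1)^4},\qquad q=\frac{(2s-3)(6s^2-8s+3)}{4s(2s^2-8s+9)(s-1)^3}.$$
Put $\rho=s-2+\frac2{s-2}$ in the first case and $\rho=\frac{2s^2-6s+3}{2s^2-4s+3}$ in the second. Let $y=\rho^2$ and $v=z/q$. The poles are $v=0$, $v=\infty$ and the roots of, respectively,
$$(3-\rho)v^2-\frac{y^2-36y+216}{4(9-y)}\,v+(3+\rho),\qquad(\rho-1)^2v^2-\frac{2(1+3y^2-2y^3)}{(1+2y)(1-y)}\,v+(\rho+1)^2 .$$
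This configuration depends only on $\rho$, and it is invariant under $(v,\rho)\mapsto(1/v,-\rho)$. So $G$ is the full stabilizer of $\kappa$, of order $4$. The quotient $S/G$ has coordinates $y$ and $x=\rho\frac{v+1}{v-1}$.

The poles map to $x^2=y$ and to a second curve, parametrized respectively by
$$y=m^2+4m+12,\quad x=m+10+\frac{12}m;\qquad\qquad y=\frac{(m-1)^2}{2m^2+1},\quad x=y+m .$$
The section $q$ maps to $x=\infty$. So $dx/dy$ is a polynomial of degree at most $3$ in $x$, determined by these four invariant branches. Substitution shows that the stated equations leave them invariant. The involutions are those of Lemma 10. ∎

## 4. Conclusion

Theorem 2 gives the exact reach of Cousin's construction. Among Hilbert modular groups it attains the commensurability classes for $\sqrt2$, $\sqrt3$, $\sqrt5$ and $\sqrt6$, and no others, whichever Okamoto transform and section are chosen. It also attains nine classes of compact surfaces. Equations for any other class would need a different source, such as isomonodromic families with more than four poles.

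## References

- [Bo1] P. Boalch, *The fifty-two icosahedral solutions to Painlevé VI*, J. reine angew. Math. 596 (2006).
- [Bo2] P. Boalch, *Some explicit solutions to the Riemann–Hilbert problem*, arXiv:math/0501464.
- [Bor] A. Borel, *Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem*, J. Differential Geom. 6 (1972).
- [BM] S. Bronstein, A. Maret, *Tykhyy's conjecture on finite mapping class group orbits*, arXiv:2409.04379.
- [Br] M. Brunella, *Birational geometry of foliations*, IMPA Monographs 1, Springer, 2015.
- [Con] R. Conte, *Minimal algebraic solutions of the sixth equation of Painlevé*, arXiv:2504.08287.
- [CS] K. Corlette, C. Simpson, *On the classification of rank-two representations of quasiprojective fundamental groups*, Compos. Math. 144 (2008).
- [Cou] G. Cousin, *Un exemple de feuilletage modulaire déduit d'une solution algébrique de l'équation de Painlevé VI*, Ann. Inst. Fourier 64 (2014).
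- [DT] B. Deroin, N. Tholozan, *Supra-maximal representations from fundamental groups of punctured spheres to PSL(2,ℝ)*, Ann. Sci. Éc. Norm. Supér. 52 (2019).
- [IIS] M. Inaba, K. Iwasaki, M.-H. Saito, *Dynamics of the sixth Painlevé equation*, Sémin. Congr. 14, SMF, 2006.
- [IKSY] K. Iwasaki, H. Kimura, S. Shimomura, M. Yoshida, *From Gauss to Painlevé*, Vieweg, 1991.
- [J] M. Jimbo, *Monodromy problem and the boundary condition for some Painlevé equations*, Publ. RIMS 18 (1982).
- [LL] Y. H. J. Lam, D. Litt, *Geometric local systems on the projective line minus four points*, arXiv preprint, 2023.
- [LLL] Y. H. J. Lam, A. Landesman, D. Litt, *Finite braid group orbits on SL₂-character varieties*, arXiv:2308.01376.
- [LT] O. Lisovyy, Y. Tykhyy, *Algebraic solutions of the sixth Painlevé equation*, J. Geom. Phys. 85 (2014).
- [MR] C. Maclachlan, A. Reid, *The arithmetic of hyperbolic 3-manifolds*, Springer, 2003.
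- [Ma] G. Margulis, *Discrete subgroups of semisimple Lie groups*, Springer, 1991.
- [MP] L. G. Mendes, J. V. Pereira, *Hilbert modular foliations on the projective plane*, Comment. Math. Helv. 80 (2005).
- [SY] T. Sasaki, M. Yoshida, *Linear differential equations in two variables of rank four, II*, Math. Ann. 282 (1988).
- [Sh] H. Shimizu, *On zeta functions of quaternion algebras*, Ann. of Math. 81 (1965).
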